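\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{conj}[definition]{Conjecture}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\acc}[1]{\xrightarrow{\ #1\ }}

\begin{document}

\title[Sums of reciprocals and products of linear forms]{Sums of reciprocals of fractional parts and a converse to the theorem of Cassels and Swinnerton-Dyer}
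\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J13; Secondary 11H46, 11J54, 37A17}

\begin{abstract}
Cassels and Swinnerton-Dyer showed in 1955 that their conjecture on products of three linear forms, now a case of Margulis' conjecture on bounded diagonal orbits, implies the Littlewood Conjecture. In this paper, we prove a converse. Their conjecture is equivalent to the assertion that Littlewood's inequality can always be solved with $\|q\alpha\|$ and $\|q\beta\|$ both $O(q^{-1/2})$. It is also equivalent to the assertion that no linear form has sums of reciprocals of fractional parts obeying an asymptotic formula whose error is bounded by a fixed multiple of the volume for boxes of every shape. The same holds in every odd prime dimension, with equality of the extremal constants. The proof uses the close returns of a bounded non-compact orbit to steer the trajectory of a vector into the closure of that orbit.
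\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

The symbol $|\cdot|$ stands for the largest modulus of an entry of a vector or matrix, and $\|x\|$ for the distance between a real number $x$ and $\mb{Z}$. We write $1$ for the identity matrix and $e_{ij}$ for the matrix units. Dependencies of implied constants are shown as subscripts.

Let $G:=\mathrm{SL}_{n}(\mb{R})$, let $A\subset G$ be the group of positive diagonal matrices, and let $X$ be the space of unimodular lattices in $\mb{R}^{n}$. For $\Lambda\in X$ we put
$$\lambda_{1}(\Lambda):=\min_{\bs{v}\in\Lambda\setminus\{\bs{0}\}}|\bs{v}|,\qquad \Nm(\Lambda):=\inf_{\bs{v}\in\Lambda\setminus\{\bs{0}\}}|v_{1}\dotsm v_{n}|=\inf_{b\in A}\lambda_{1}(b\Lambda)^{n}.$$
By Mahler's criterion, the sets $\{\Nm\geq c\}$ with $c>0$ are compact, and $A\Lambda$ is bounded precisely when $\Nm(\Lambda)>0$. We call $\Lambda$ \emph{algebraic} if $A\Lambda$ is compact. Up to diagonal rescaling, these are the lattices given by full modules in totally real number fields. A subset of $X$ is \emph{minimal} if it is minimal among the non-empty compact $A$-invariant sets.

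We fix a right-invariant Riemannian metric on $G$, write $\ell(g)$ for the distance from $g$ to $1$, and write $\dist$ for the induced metric on $X$. Thus $\ell(gh)\leq\ell(g)+\ell(h)$ and $\dist(g\Lambda,\Lambda)\leq\ell(g)$. We scale the metric so that $\ell(\exp\xi)\leq|\xi|$ for all traceless $\xi$.

\subsection{Background and Main Results}

Let $\bs{L}\in\mb{R}^{M\times N}$ have rows $L_{1},\dotsc,L_{M}$. When no denominator vanishes, set
$$S_{\bs{L}}(Q_{1},\dotsc,Q_{N}):=\sum_{\substack{\bs{q}\in\mb{Z}^{N}\setminus\{\bs{0}\}\\ |q_{j}|\leq Q_{j}}}\ \prod_{i=1}^{M}\|L_{i}\bs{q}\|^{-1}.$$
L\^e and Vaaler \cite{LV} proved that this sum is $\gg Q^{N}(\log Q)^{M}$, where $Q^{N}=Q_{1}\dotsm Q_{N}$. They obtained a matching upper bound when $\bs{L}$ is \emph{multiplicatively badly approximable}, that is, when
\begin{equation}
\label{eq:mba}
\inf_{\bs{q}\in\mb{Z}^{N}\setminus\{\bs{0}\}}\ \prod_{j=1}^{N}\max\{1,|q_{j}|\}\prod_{i=1}^{M}\|L_{i}\bs{q}\|>0.
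\end{equation}
Fregoli \cite{Fr} gave upper bounds which still depend only on the volume of the box, but allow the product in (\ref{eq:mba}) to decay. Matrices with logarithmic decay are known to exist \cite{Ba,FK}. The Littlewood Conjecture, however, predicts that (\ref{eq:mba}) never holds for $M+N\geq 3$.

The main reason to believe this prediction is the following rigidity statement. It goes back to Cassels and Swinnerton-Dyer \cite{CSD} for $n=3$, and was formulated dynamically by Margulis \cite{Ma}.

\begin{conj}[Cassels--Swinnerton-Dyer, Margulis]
\label{conj}
Let $n\geq 3$. Every lattice $\Lambda\in X$ with $\Nm(\Lambda)>0$ is algebraic.
\end{conj}

It is proved in \cite{CSD} that the case $n=3$ implies the Littlewood Conjecture. This passage from vectors to diagonal orbits also underlies the theorem of Einsiedler, Katok and Lindenstrauss \cite{EKL} that the exceptions to Littlewood's conjecture have Hausdorff dimension zero. As far as we know, no passage in the opposite direction has been available. The lattices attached to vectors are very special, and it was not clear that a counterexample to Conjecture \ref{conj} would leave any trace in multiplicative Diophantine approximation.

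We show that it would, and we identify the exact Diophantine content of the conjecture. By a \emph{shape} we mean a vector of positive numbers whose product is $1$.

\begin{theorem}
\label{thm:main}
Let $n=d+1\geq 3$ be prime. The following statements are equivalent.
\begin{itemize}
\item[$i)$] Conjecture \ref{conj} holds in dimension $n$.
\item[$ii)$] For all $\bs{\alpha}\in\mb{R}^{d}$ and $\varepsilon>0$ there is $C>0$ such that infinitely many integers $q\geq 1$ satisfy
$$q\|q\alpha_{1}\|\dotsm\|q\alpha_{d}\|<\varepsilon\qquad\text{and}\qquad\max_{i}\|q\alpha_{i}\|\leq Cq^{-1/d}.$$
\item[$iii)$] For all $L\in\mb{R}^{1\times d}$ and $\varepsilon>0$ there is $C>0$ such that infinitely many $\bs{q}\in\mb{Z}^{d}$ satisfy
$$\|L\bs{q}\|\prod_{j=1}^{d}\max\{1,|q_{j}|\}<\varepsilon\qquad\text{and}\qquad\|L\bs{q}\|\leq C|\bs{q}|^{-d}.$$
\item[$iv)$] For every $L\in\mb{R}^{1\times d}$ whose entries, together with $1$, are linearly independent over $\mb{Q}$,
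$$\sup_{\bs{\nu}}\ \limsup_{Q\to\infty}\ \frac{\left|S_{L}(Q/\nu_{1},\dotsc,Q/\nu_{d})-2^{d+1}d\,Q^{d}\log Q\right|}{Q^{d}}=\infty,$$
where $\bs{\nu}\in\mb{R}^{d}$ ranges over all shapes.
\end{itemize}
\end{theorem}

For $d=2$, the first inequality in $ii)$ is Littlewood's. So the conjecture of Cassels and Swinnerton-Dyer holds if and only if, for every pair $(\alpha,\beta)$, the function $xy$ has infimum zero on the set of limit points of the sequence $\sqrt{q}\,(\|q\alpha\|,\|q\beta\|)$. Part $iv)$ turns the same conjecture into a question of the kind studied in \cite{Fr,LV}: can sums of reciprocals be controlled by the volume of the box alone?

Theorem \ref{thm:main} follows from a sharp quantitative statement, for which we need a definition.

\begin{definition}
For $\bs{L}\in\mb{R}^{M\times N}$ and shapes $\bs{\mu}\in\mb{R}^{M}$, $\bs{\nu}\in\mb{R}^{N}$, let
$$c(\bs{L};\bs{\mu},\bs{\nu}):=\liminf_{|\bs{q}|\to\infty}\Big(\max_{i}\mu_{i}\|L_{i}\bs{q}\|\Big)^{M}\Big(\max_{j}\nu_{j}|q_{j}|\Big)^{N},\qquad\mf{m}(\bs{L}):=\inf_{\bs{\mu},\bs{\nu}}c(\bs{L};\bs{\mu},\bs{\nu}).$$
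\end{definition}

Thus $\mf{m}(\bs{L})>0$ means that $\bs{L}$ is badly approximable with respect to aligned boxes of every shape, with a single asymptotic constant. This is implied by (\ref{eq:mba}).

\begin{theorem}
\label{thm:quant}
Let $n=d+1\geq 3$ be prime, and let $\kappa_{n}$ be the supremum of $\Nm(\Lambda)$ over all non-algebraic $\Lambda\in X$. Then
$$\max_{\bs{L}\in\mb{R}^{d\times 1}}\mf{m}(\bs{L})=\max_{\bs{L}\in\mb{R}^{1\times d}}\mf{m}(\bs{L})=\kappa_{n},$$
and each maximum is attained on a dense set.
\end{theorem}

The closest classical result is due to Davenport \cite{Dav}. It concerns a single shape, and identifies the best constants for simultaneous and dual approximation with a constant from the geometry of numbers. In Theorem \ref{thm:quant} all shapes are treated at once, and the algebraic lattices drop out.

The inequality $\mf{m}(\bs{L})\leq\kappa_{n}$ is a variant of the argument in \cite{CSD}. The new part is the construction of matrices attaining $\kappa_{n}$. We stress that we decide neither Conjecture \ref{conj} nor the Littlewood Conjecture, and that we do not show them to be equivalent to each other. If $\kappa_{n}>0$, our matrices are badly approximable for each shape from some height on, but this height depends on the shape, so (\ref{eq:mba}) does not follow.

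\subsection{Broad Brush Description of the Argument}

For $M+N=n$ let
$$\Lambda_{\bs{L}}:=\begin{pmatrix}I_{M}&\bs{L}\\ 0&I_{N}\end{pmatrix}\mb{Z}^{n},\qquad a_{t}:=\diag\left(e^{t/M}I_{M},e^{-t/N}I_{N}\right).$$
By Dani's correspondence, recalled in Lemma \ref{lem:dani}, the number $\mf{m}(\bs{L})$ is governed by the limit points of $a_{t}\Lambda_{\bs{L}}$ as $t\to+\infty$. The heart of the paper is therefore the next statement.

\begin{prop}
\label{prop:real}
Let $n=d+1\geq 3$ be prime, let $(M,N)=(d,1)$, and let $K\subset X$ be a minimal set containing no algebraic lattice. Then the vectors $\bs{\alpha}\in\mb{R}^{d}$ such that
$$\lim_{t\to+\infty}\dist(a_{t}\Lambda_{\bs{\alpha}},K)=0$$
form a dense set.
\end{prop}

To see the difficulty, write
$$u(\bs{x}):=\begin{pmatrix}I_{d}&\bs{x}\\ 0&1\end{pmatrix},\qquad v(\bs{y}):=\begin{pmatrix}I_{d}&0\\ \bs{y}&1\end{pmatrix},\qquad Z:=\left\{\begin{pmatrix}P&0\\ 0&(\det P)^{-1}\end{pmatrix}:\det P>0\right\}.$$
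Conjugation by $a_{t}$ multiplies $\bs{x}$ by $e^{tn/d}$, divides $\bs{y}$ by the same factor, and fixes $Z$ pointwise. Given $\Lambda\in K$, it is easy to find $\bs{\alpha}$ with $\Lambda_{\bs{\alpha}}=v(\bs{y})z\Lambda$ for some $z\in Z$. The trajectory of $\Lambda_{\bs{\alpha}}$ then approaches $zK$. However, $z$ is never diagonal, because $\Lambda_{\bs{\alpha}}$ contains the first coordinate vector. Since the $A$-orbits in $zK$ need not be bounded, however close $z$ is to $1$, this displacement has to be removed entirely.

We remove it in infinitely many steps. When the trajectory of $\Lambda$ returns very close to $\Lambda$, a tiny change of $\bs{\alpha}$ lets us jump from one strand to the other. Each jump multiplies $z$ by an element near $1$, and repeated jumps move $z$ along rays in $Z$. This idea is modelled on Brin's use of stable and unstable holonomies for frame flows \cite{Br}. Here, though, $Z$ is not compact, the set $K$ has no local product structure, and the jumps cannot be undone.

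Two further ingredients deal with this. First, we show that a close return never preserves a coordinate subspace. By conjugating returns under $A$, we then find a lattice in $K$ at which the available rays generate the Lie algebra of $Z$ (Proposition \ref{prop:dir}). Second, Krener's accessibility theorem shows that an open set of displacements can be driven to $1$ by moving only forwards along these rays.

In Sections \ref{sec:real}--\ref{sec:irr} we assume that $n=d+1\geq3$ is prime and that $(M,N)=(d,1)$.

\section{Proof of Proposition \ref{prop:real}}
\label{sec:real}

Let $g\in G$ be close to $1$, with upper left $d\times d$ block $P$. Gaussian elimination gives
\begin{equation}
\label{eq:gauss}
g=v(\bs{y})\,\zeta(g)\,u(\bs{x}),\qquad\zeta(g):=\diag\left(P,(\det P)^{-1}\right)\in Z,
\end{equation}
and $\bs{x},\bs{y}\to\bs{0}$ as $g\to 1$. Let $\mf{z}$ be the Lie algebra of $Z$.

\begin{definition}
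An element $g\in G$ is a \emph{return} of $\Lambda$ if $g\Lambda=a_{\tau}\Lambda$ for some $\tau\in\mb{R}$. An element $\xi\in\mf{z}$ is a \emph{direction} at $\Lambda$ if there are returns $g_{k}\to 1$ of $\Lambda$ and numbers $r_{k}\to+\infty$ with $r_{k}(\zeta(g_{k})-1)\to\xi$. The lattice $\Lambda$ is \emph{recurrent} if $a_{t_{k}}\Lambda\to\Lambda$ for some $t_{k}\to+\infty$.
\end{definition}

\begin{prop}
\label{prop:dir}
Let $K$ be as in Proposition \ref{prop:real}. There is a recurrent lattice $\Lambda_{0}\in K$ with a finite set $\Xi$ of directions which generates $\mf{z}$ as a Lie algebra.
\end{prop}

We postpone the proof to Section \ref{sec:dir}. Fix such $\Lambda_{0}$ and $\Xi$, and rescale so that $|\xi|\leq 1$ for $\xi\in\Xi$.

For $r\geq 0$ we write $\Lambda\acc{r}\Lambda'$ if for every $\varepsilon>0$ there are $\bs{x}\in\mb{R}^{d}$ and $t\geq 1$ such that
\begin{equation}
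\label{eq:acc}
|\bs{x}|<\varepsilon,\qquad\dist(a_{t}u(\bs{x})\Lambda,\Lambda')<\varepsilon,\qquad\max_{0\leq s\leq t}\dist(a_{s}u(\bs{x})\Lambda,K)<r+\varepsilon.
\end{equation}

\begin{lem}
\label{lem:rules}
The following rules hold.
\begin{itemize}
\item[$i)$] If $\Lambda\acc{r_{k}}\Lambda'_{k}$, $\Lambda'_{k}\to\Lambda'$ and $\limsup r_{k}\leq r$, then $\Lambda\acc{r}\Lambda'$.
\item[$ii)$] If $\Lambda\acc{r}\Lambda'$ and $\Lambda'\acc{r}\Lambda''$, then $\Lambda\acc{r}\Lambda''$.
\item[$iii)$] For all $z\in Z$, $\tau\in\mb{R}$ and all $\bs{x},\bs{y}$,
$$z\Lambda_{0}\acc{\ell(z)+|\bs{x}|}u(\bs{x})z\Lambda_{0}\qquad\text{and}\qquad v(\bs{y})a_{\tau}z\Lambda_{0}\acc{\ell(z)+|\bs{y}|}z\Lambda_{0}.$$
\end{itemize}
\end{lem}

\begin{proof}
Part $i)$ is immediate. For $ii)$, fix $\varepsilon$ and let $(\bs{x}',t')$ satisfy (\ref{eq:acc}) for the pair $(\Lambda',\Lambda'')$. By continuity, it still does so when $\Lambda'$ is replaced by any point of some neighbourhood $V$ of $\Lambda'$. Choose $(\bs{x},t)$ satisfying (\ref{eq:acc}) for $(\Lambda,\Lambda')$, with $a_{t}u(\bs{x})\Lambda\in V$. Adding $e^{-tn/d}\bs{x}'$ to $\bs{x}$ moves the trajectory by at most $|\bs{x}'|$ during $[0,t]$, and moves its endpoint exactly by $u(\bs{x}')$. Hence $(\bs{x}+e^{-tn/d}\bs{x}',\,t+t')$ satisfies (\ref{eq:acc}) for $(\Lambda,\Lambda'')$ with $2\varepsilon$ in place of $\varepsilon$.

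For $iii)$, note that $z$ commutes with the flow. So the whole trajectory of $z\Lambda_{0}$ lies within $\ell(z)$ of $K$, and $a_{t_{k}}z\Lambda_{0}\to z\Lambda_{0}$ for some $t_{k}\to+\infty$. For the first relation use the pairs $(e^{-t_{k}n/d}\bs{x},t_{k})$, and for the second the pairs $(\bs{0},t_{k}-\tau)$.
\end{proof}

\begin{lem}
\label{lem:ray}
For $z\in Z$, $\xi\in\Xi$ and $s>0$ we have $z\exp(s\xi)\Lambda_{0}\acc{\ell(z)+s}z\Lambda_{0}$.
\end{lem}

\begin{proof}
We first describe a single jump. Let $g\Lambda_{0}=a_{\tau}\Lambda_{0}$ with $g=v(\bs{y})\zeta u(\bs{x})$ as in (\ref{eq:gauss}). For $w\in Z$ we have $w\zeta u(\bs{x})\Lambda_{0}=wv(-\bs{y})a_{\tau}\Lambda_{0}$. Since $Z$ normalises both unipotent groups, this reads
$$u(\bs{x}')\,w\zeta\Lambda_{0}=v(\bs{y}')\,a_{\tau}w\Lambda_{0},$$
where $\bs{x}',\bs{y}'\to\bs{0}$ as $g\to 1$, uniformly for $w$ in a compact set. Lemma \ref{lem:rules} $ii)$ and $iii)$ yield
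\begin{equation}
\label{eq:jump}
w\zeta(g)\Lambda_{0}\acc{\ell(w)+o(1)}w\Lambda_{0}\qquad(g\to 1),
\end{equation}
with the same uniformity.

Now take $g_{k}$ and $r_{k}$ as in the definition of the direction $\xi$. Put $m_{k}:=\lfloor sr_{k}\rfloor$ and
$$w_{k,j}:=z\exp(s\xi)\zeta(g_{k})^{-j}\qquad(0\leq j\leq m_{k}).$$
Since $r_{k}\log\zeta(g_{k})\to\xi$, we have $w_{k,j}=z\exp((s-j/r_{k})\xi)+o(1)$, uniformly in $j$. In particular, $\ell(w_{k,j})\leq\ell(z)+s+o(1)$ and $w_{k,m_{k}}\to z$. Applying (\ref{eq:jump}) with $w=w_{k,1},\dotsc,w_{k,m_{k}}$ in turn, we obtain
$$z\exp(s\xi)\Lambda_{0}\acc{\ell(z)+s+o(1)}w_{k,m_{k}}\Lambda_{0}.$$
Lemma \ref{lem:rules} $i)$ concludes the proof.
\end{proof}

For $\delta>0$ define
$$\mc{R}_{\delta}:=\left\{\exp(s_{1}\xi_{1})\dotsm\exp(s_{m}\xi_{m}):\ m\geq 1,\ \xi_{i}\in\Xi,\ s_{i}>0,\ s_{1}+\dotsb+s_{m}<\delta\right\},$$
and let $\mc{R}^{\circ}_{\delta}$ be its interior in $Z$. Every $w\in\mc{R}_{\delta}$ has $\ell(w)<\delta$. Removing the factors of $w$ one at a time from the right, we deduce from Lemma \ref{lem:ray} that
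\begin{equation}
\label{eq:word}
zw\Lambda_{0}\acc{\ell(z)+\delta}z\Lambda_{0}\qquad(z\in Z,\ w\in\mc{R}_{\delta}).
\end{equation}
We use the following standard fact from control theory \cite{Kr}.

\begin{theorem}[Krener]
Suppose that a family of smooth vector fields on a manifold, together with its iterated brackets, spans every tangent space. Then, for each $\delta>0$, the set of points reached from a given point by following these fields forwards, one after another, for a total time less than $\delta$ has non-empty interior.
\end{theorem}

Applied to the left-invariant fields given by $\Xi$, it shows that $\mc{R}^{\circ}_{\delta}\neq\emptyset$ for all $\delta>0$. Set
$$\Sigma_{\delta}:=\left\{v(\bs{y})w\Lambda_{0}:\ |\bs{y}|<\delta,\ w\in\mc{R}^{\circ}_{\delta}\right\}.$$
The map $(\bs{x},\bs{y},w)\mapsto u(\bs{x})v(\bs{y})w$ is open. Hence, for each $\eta>0$, the set
\begin{equation}
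\label{eq:open}
\{u(\bs{x}):|\bs{x}|<\eta\}\,\Sigma_{\delta}
\end{equation}
is an open neighbourhood of $\Sigma_{\delta}$ in $X$.

\begin{lem}
\label{lem:step}
For every $\Lambda\in\Sigma_{\delta}$ there are $|\bs{x}|<\delta$ and $t\geq 1$ such that $a_{t}u(\bs{x})\Lambda\in\Sigma_{\delta/2}$ and $\dist(a_{s}u(\bs{x})\Lambda,K)<3\delta$ for $0\leq s\leq t$.
\end{lem}

\begin{proof}
Write $\Lambda=v(\bs{y})w\Lambda_{0}$ as above. The set $\mc{R}^{\circ}_{\delta/2}$ contains $\mc{R}^{\circ}_{\eta}$ for all small $\eta$, so it has elements arbitrarily close to $1$. As $w$ is an interior point of $\mc{R}_{\delta}$, we can choose $w'\in\mc{R}^{\circ}_{\delta/2}$ with $(w')^{-1}w\in\mc{R}_{\delta}$. Lemma \ref{lem:rules} $iii)$, and (\ref{eq:word}) with $z=w'$, give
$$\Lambda\acc{2\delta}w\Lambda_{0}\acc{2\delta}w'\Lambda_{0}\in\Sigma_{\delta/2}.$$
By transitivity and the openness of (\ref{eq:open}), there are $t\geq 1$ and $|\bs{x}_{1}|,|\bs{x}_{2}|<\delta/2$ such that $a_{t}u(\bs{x}_{1})\Lambda\in u(\bs{x}_{2})\Sigma_{\delta/2}$, while the trajectory up to time $t$ stays within $5\delta/2$ of $K$. Take $\bs{x}:=\bs{x}_{1}-e^{-tn/d}\bs{x}_{2}$.
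\end{proof}

We can now construct the vectors $\bs{\alpha}$. Let $\mc{B}\subset\mb{R}^{d}$ be a ball. The sets $\{a_{T}\Lambda_{\bs{\alpha}}:\bs{\alpha}\in\mc{B}\}$ equidistribute in $X$ as $T\to+\infty$ \cite[Proposition 2.2.1]{KM}. So, for any sufficiently large $T_{0}$, they meet the set (\ref{eq:open}) with $\eta=\delta=1$. This gives a vector $\bs{\alpha}_{0}$ within $e^{-T_{0}n/d}$ of $\mc{B}$ such that $a_{T_{0}}\Lambda_{\bs{\alpha}_{0}}\in\Sigma_{1}$.

Suppose that $a_{T_{k}}\Lambda_{\bs{\alpha}_{k}}\in\Sigma_{2^{-k}}$. Let $(\bs{x}_{k},t_{k})$ be provided by Lemma \ref{lem:step}, and put
$$\bs{\alpha}_{k+1}:=\bs{\alpha}_{k}+e^{-T_{k}n/d}\bs{x}_{k},\qquad T_{k+1}:=T_{k}+t_{k}.$$
Then $a_{T_{k+1}}\Lambda_{\bs{\alpha}_{k+1}}\in\Sigma_{2^{-k-1}}$, and $\dist(a_{t}\Lambda_{\bs{\alpha}_{k+1}},K)<3\cdot2^{-k}$ for $T_{k}\leq t\leq T_{k+1}$.

The vectors $\bs{\alpha}_{k}$ converge to some $\bs{\alpha}$ within $3e^{-T_{0}n/d}$ of $\mc{B}$. For $T_{k}\leq t\leq T_{k+1}$ we have
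$$e^{tn/d}|\bs{\alpha}-\bs{\alpha}_{k+1}|\leq\sum_{j>k}|\bs{x}_{j}|\leq 2^{-k},$$
whence $\dist(a_{t}\Lambda_{\bs{\alpha}},K)\leq 4\cdot 2^{-k}$. Since $T_{k}\to\infty$, the ball $\mc{B}$ is arbitrary, and $T_{0}$ may be taken as large as we like, Proposition \ref{prop:real} follows.

\section{Proof of Proposition \ref{prop:dir}}
\label{sec:dir}

\subsection{Preliminaries}

Throughout this section, $K$ is minimal and contains no algebraic lattice. The arithmetic input is the following lemma, proved in Section \ref{sec:irr}. A \emph{coordinate subspace} is the span of a non-empty proper subset of the standard basis.

\begin{lem}
\label{lem:irr}
Let $\Lambda\in K$, and let $\gamma\in G\setminus\{1\}$ satisfy $\gamma\Lambda=\Lambda$. Then $\gamma$ preserves no coordinate subspace.
\end{lem}

If $g\Lambda=a_{\tau}\Lambda$, then $g^{-1}$ is a return of $a_{\tau}\Lambda$, and $bgb^{-1}$ is a return of $b\Lambda$ for each $b\in A$. Moreover, $\zeta(bgb^{-1})=b\zeta(g)b^{-1}$.

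At first we let the base point vary. Let $\mc{C}\subset\mf{z}$ be the set of all limits of $r_{k}(\zeta(g_{k})-1)$, where $r_{k}>0$, $g_{k}\to 1$, and each $g_{k}$ is a return of some lattice in $K$. Then $\mc{C}$ is closed, and it is invariant under positive scalars and under conjugation by $A$.

\begin{lem}
\label{lem:cut}
For every partition $\{1,\dotsc,d\}=I\sqcup J$ into non-empty sets, there are $i\in I$ and $j\in J$ such that $e_{ij}\in\mc{C}$ or $-e_{ij}\in\mc{C}$.
\end{lem}

\begin{proof}
By Birkhoff's recurrence theorem there are $\Lambda\in K$, $t_{k}\to+\infty$ and $g_{k}\to 1$ with $g_{k}\Lambda=a_{t_{k}}\Lambda$. For large $k$, the element $a_{-t_{k}}g_{k}$ stabilises $\Lambda$ and is not $1$. By Lemma \ref{lem:irr}, the matrix $g_{k}$ preserves no coordinate subspace.

We drop the index $k$, put $h:=g^{-1}$, and split matrices into blocks according to $I$, $J$ and $\{n\}$. Let
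$$\varepsilon:=\max\{|g-1|,|h-1|\},\qquad\omega:=\max\{|g_{IJ}|,|h_{IJ}|\}\leq\varepsilon.$$
The $(I,J)$ and $(n,J)$ blocks of the identity $gh=1$ are
$$g_{II}h_{IJ}+g_{IJ}h_{JJ}+g_{In}h_{nJ}=0,\qquad g_{nI}h_{IJ}+g_{nJ}h_{JJ}+g_{nn}h_{nJ}=0.$$
On eliminating $h_{nJ}$, we find
$$g_{In}g_{nJ}h_{JJ}=g_{nn}\left(g_{II}h_{IJ}+g_{IJ}h_{JJ}\right)-g_{In}g_{nI}h_{IJ}.$$
Here $h_{JJ}$ is close to the identity, $g_{In}$ is a column, and $g_{nJ}$ is a row. Therefore
\begin{equation}
\label{eq:rankone}
|g_{In}|\,|g_{nJ}|\ll_{n}\omega.
\end{equation}
It follows that $\omega>0$. Otherwise $g_{IJ}$ would vanish together with $g_{In}$ or $g_{nJ}$, and $g$ would preserve the coordinate subspace indexed by $J\cup\{n\}$ or by $J$, respectively.

Set
$$\rho:=\varepsilon^{1/2}/\omega,\qquad\sigma:=\max\left\{1,\ \varepsilon^{-1/4}\rho\,|g_{In}|\right\},$$
so that $1\leq\sigma\leq\rho$. Let $b\in A$ be proportional to the diagonal matrix with entries $\rho$ on $I$, $1$ on $J$, and $\sigma$ in the last place. Conjugation by $b$ multiplies the blocks $(I,J)$, $(I,n)$ and $(n,J)$ by $\rho$, $\rho/\sigma$ and $\sigma$, respectively. It fixes the diagonal blocks and does not enlarge the others. By (\ref{eq:rankone}),
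$$\rho\,|g_{IJ}|\leq\varepsilon^{1/2},\qquad\frac{\rho}{\sigma}\,|g_{In}|\leq\varepsilon^{1/4},\qquad\sigma\,|g_{nJ}|\ll_{n}\varepsilon^{1/4}.$$
Hence $bgb^{-1}\to 1$ as $k\to\infty$, and the same is true of its inverse $bhb^{-1}$. Both are returns of lattices in $K$.

One of these two matrices, say $f$, has $|f_{IJ}|=\varepsilon^{1/2}$. All other entries of $\zeta(f)-1$ are $O_{n}(\varepsilon)$. So a subsequence of $\varepsilon^{-1/2}(\zeta(f)-1)$ converges to some $\xi\in\mc{C}$ with $\xi_{ij}\neq 0$ for some $i\in I$ and $j\in J$.

Finally, let $b_{R}\in A$ have $i$-th entry $R$, $j$-th entry $R^{-1}$, and all other diagonal entries $1$. Then $R^{-2}b_{R}\xi b_{R}^{-1}\to\xi_{ij}e_{ij}$ as $R\to\infty$, whence $\xi_{ij}e_{ij}\in\mc{C}$.
\end{proof}

\subsection{Proof}

Let $\Xi_{0}$ consist of the matrices $\pm e_{ij}$, with $i\neq j$ in $\{1,\dotsc,d\}$, that belong to $\mc{C}$. Draw an arrow from $i$ to $j$ for each of them. By Lemma \ref{lem:cut}, this directed graph on $\{1,\dotsc,d\}$ is strongly connected. Taking brackets along simple paths, we see that $\Xi_{0}$ generates $\mf{sl}_{d}(\mb{R})$. The matrix $\log a_{1}$ is a direction at every lattice, since each $a_{\tau}$ is a return. The set $\Xi:=\Xi_{0}\cup\{\log a_{1}\}$ generates $\mf{z}$. It remains to find one recurrent lattice at which all elements of $\Xi_{0}$ are directions.

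For $\xi\in\Xi_{0}$ and a large integer $m$, let $\mc{O}(\xi,m)$ be the set of $\Lambda\in K$ having a return $g$ such that
$$|g-1|<1/m\qquad\text{and}\qquad|r(\zeta(g)-1)-\xi|<1/m\quad\text{for some }r>0.$$
This set is open in $K$. Indeed, if $g\Lambda=a_{\tau}\Lambda$, then $a_{\tau}fa_{-\tau}gf^{-1}$ is a return of $f\Lambda$, and it tends to $g$ as $f\to 1$.

It is also dense. Let $V\subset K$ be non-empty and open. By minimality and compactness, finitely many $A$-translates of $V$ cover $K$. Take lattices $\Lambda_{k}\in K$, returns $g_{k}$ and numbers $r_{k}$ which witness that $\xi\in\mc{C}$. Along a subsequence, $b\Lambda_{k}\in V$ for a single $b\in A$. The returns $bg_{k}b^{-1}$ of $b\Lambda_{k}$ tend to $1$, and
$$r_{k}\left(\zeta(bg_{k}b^{-1})-1\right)\to b\xi b^{-1},$$
which is a positive multiple of $\xi$. Hence $b\Lambda_{k}\in V\cap\mc{O}(\xi,m)$ for large $k$.

Likewise, the set $\mc{O}(m)$ of $\Lambda\in K$ with $\dist(a_{t}\Lambda,\Lambda)<1/m$ for some $t>m$ is open. It is dense, because it contains the $A$-orbit of any recurrent lattice in $K$.

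By Baire's theorem, some $\Lambda_{0}$ lies in all the sets $\mc{O}(\xi,m)$ and $\mc{O}(m)$. This lattice is recurrent. Each $\xi\in\Xi_{0}$ is a direction at $\Lambda_{0}$, since $\xi\neq0$ forces the corresponding numbers $r$ to tend to infinity with $m$. This proves Proposition \ref{prop:dir}.

\section{Proof of Lemma \ref{lem:irr}}
\label{sec:irr}

We begin with three observations, which will be used again in Section \ref{sec:quant}. The first two come from the isolation arguments of \cite{CSD} and \cite{LW}. For a non-empty proper subset $I\subset\{1,\dotsc,n\}$, let $c^{I}_{s}\in A$ have entries $e^{s/\#I}$ on $I$ and $e^{-s/(n-\#I)}$ elsewhere.

\begin{lem}
\label{lem:three}
Let $K'\subset X$ be compact and $A$-invariant, and let $\Lambda\in K'$.
\begin{itemize}
\item[$i)$] For $i\neq j$, neither of the two rays $\{(1\pm se_{ij})\Lambda:s>0\}$ is contained in $K'$.
\item[$ii)$] Let $g_{k}\to 1$ with $g_{k}\in G\setminus A$, and let $\eta>0$. Along a subsequence, $b_{k}g_{k}b_{k}^{-1}\to 1\pm\eta e_{ij}$ for some $b_{k}\in A$ and some $i\neq j$.
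\item[$iii)$] Suppose that $\gamma\in G\setminus\{1\}$ stabilises $\Lambda$ and commutes with a subgroup $\{c^{I}_{s}\}_{s\in\mb{R}}$. Then $\mb{Q}[\gamma]$ is a field of degree $n$. In particular, $\gamma$ has distinct eigenvalues, its centraliser $T$ in $G$ is abelian, and the stabiliser of $\Lambda$ in $T$ is cocompact.
\end{itemize}
\end{lem}

\begin{proof}
$i)$ Lattices in $K'$ have $\Nm>0$, so their non-zero vectors have no vanishing coordinate. The lattice $\Lambda$ contains vectors $\bs{v}$ with $v_{i}v_{j}$ of either sign, and $1-(v_{i}/v_{j})e_{ij}$ kills the $i$-th coordinate of $\bs{v}$.

$ii)$ For large $k$, the matrix $g_{k}$ is not diagonal. Pass to a subsequence along which an off-diagonal entry of largest modulus $\theta_{k}$ has a fixed position $(i,j)$ and a fixed sign. Let $b_{k}$ have $i$-th entry $R_{k}:=(\eta/\theta_{k})^{1/2}$, $j$-th entry $R_{k}^{-1}$, and all other diagonal entries $1$. After conjugation, the $(i,j)$ entry has modulus $\eta$, and the other off-diagonal entries have modulus at most $R_{k}\theta_{k}\to 0$.

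$iii)$ Let $f\in\mb{Q}[x]$ be an irreducible factor of the minimal polynomial of $\gamma$, and let $W:=\ker f(\gamma)\subset\mb{R}^{n}$. This space is non-zero, is spanned by $W\cap\Lambda$, and is invariant under $c^{I}_{s}$. So it is the sum of its intersections with the two eigenspaces of $c_{1}^{I}$. Let their dimensions be $k\leq\#I$ and $l\leq n-\#I$. The covolume of $c^{I}_{s}(W\cap\Lambda)$ in $W$ is proportional to
$$\exp\left(s\left(\frac{k}{\#I}-\frac{l}{n-\#I}\right)\right).$$
By Minkowski's theorem and the compactness of $K'$, it is bounded away from zero for $s\in\mb{R}$. Hence $k(n-\#I)=l\,\#I$. As $n$ is prime, $\#I$ and $n-\#I$ are coprime, and so $W=\mb{R}^{n}$.

Thus $\mb{Q}[\gamma]$ is a field, and its degree divides $n$. The degree is not $1$, because $n$ is odd and so the only scalar matrix in $G$ is the identity. Therefore the degree is $n$, and $T$ is the group of norm one elements of $\mb{R}[\gamma]$. The last assertion is Dirichlet's unit theorem.
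\end{proof}

Now let $K$, $\Lambda$ and $\gamma$ be as in Lemma \ref{lem:irr}, and suppose that $\gamma$ preserves the coordinate subspace indexed by $I$. Write $c_{s}:=c^{I}_{s}$. As $s\to+\infty$, the matrices $c_{-s}\gamma c_{s}$ converge to a block diagonal matrix $\gamma'$, which commutes with every $c_{s}$.

By compactness, $c_{-s_{k}}\Lambda=h_{k}\Lambda'$ for some $s_{k}\to+\infty$, $h_{k}\to 1$ and $\Lambda'\in K$. The elements $h_{k}^{-1}c_{-s_{k}}\gamma c_{s_{k}}h_{k}$ lie in the discrete stabiliser of $\Lambda'$ and converge to $\gamma'$. So they equal $\gamma'$ for large $k$. Hence $\gamma'$ stabilises $\Lambda'$, and $\gamma'\neq 1$, since it is conjugate to $\gamma$.

Apply Lemma \ref{lem:three} $iii)$ to $\gamma'$. Its centraliser $T$ contains the group $\{c_{s}\}$, which therefore acts on $T\Lambda'$ by translations of a compact abelian group. So there are $\tau_{k}\to+\infty$ and $f_{k}\to 1$ in $T$ with $c_{\tau_{k}}\Lambda'=f_{k}\Lambda'$. By commutativity,
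$$f_{k}^{m}\Lambda'=c_{m\tau_{k}}\Lambda'\in K\qquad\text{for all }m\in\mb{Z}.$$

Suppose that $f_{k}\notin A$ for infinitely many $k$. Given $\eta>0$, take $b_{k}$ as in Lemma \ref{lem:three} $ii)$, and let $\Lambda_{\eta}\in K$ be a limit point of $b_{k}\Lambda'$. Then $(1+m\eta e_{ij})\Lambda_{\eta}\in K$ for all $m\in\mb{Z}$. Letting $\eta\to 0$ along a suitable sequence, we find $\Lambda''\in K$ and $i\neq j$ with $(1+se_{ij})\Lambda''\in K$ for all real $s$. This contradicts Lemma \ref{lem:three} $i)$.

So, for large $k$, the matrix $f_{k}^{-1}c_{\tau_{k}}$ is a non-trivial element of $A$ stabilising $\Lambda'$. By Lemma \ref{lem:three} $iii)$, its centraliser is the diagonal subgroup of $G$, and $A\Lambda'$ is compact. Since $K$ contains no algebraic lattice, this is the required contradiction.

\section{Proof of Theorem \ref{thm:quant}}
\label{sec:quant}

We first record the form of Dani's correspondence \cite{Dan} that we need.

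\begin{lem}
\label{lem:dani}
Let $\bs{L}\in\mb{R}^{M\times N}$, let $\bs{\mu},\bs{\nu}$ be shapes, and let $b:=\diag(\bs{\mu},\bs{\nu})$. Then
\begin{equation}
\label{eq:dani}
c(\bs{L};\bs{\mu},\bs{\nu})=\liminf_{t\to+\infty}\lambda_{1}(a_{t}b\Lambda_{\bs{L}})^{n}.
\end{equation}
If $\mf{m}(\bs{L})>0$, the trajectory $\{a_{t}\Lambda_{\bs{L}}\}_{t\geq0}$ is bounded. Whenever it is bounded, with set of limit points $\Omega$, we have $\mf{m}(\bs{L})=\inf_{\Lambda\in\Omega}\Nm(\Lambda)$.
\end{lem}

\begin{proof}
If $\bs{L}\bs{q}\in\mb{Z}^{M}$ for some $\bs{q}\neq\bs{0}$, both sides of (\ref{eq:dani}) vanish, so assume otherwise. For $(\bs{x},\bs{y})\in\mb{R}^{M}\times\mb{R}^{N}$ we have $|a_{t}(\bs{x},\bs{y})|^{n}\geq|\bs{x}|^{M}|\bs{y}|^{N}$, with equality when $e^{t/M}|\bs{x}|=e^{-t/N}|\bs{y}|$. We apply this to the vectors $(\bs{x},\bs{y})=b(\bs{L}\bs{q}+\bs{p},\bs{q})$.

Shortest vectors of $a_{t}b\Lambda_{\bs{L}}$ have length at most $1$. As $t\to+\infty$ they therefore have $\bs{x}\to\bs{0}$, which forces $|\bs{q}|\to\infty$. This gives ``$\leq$'' in (\ref{eq:dani}). Conversely, along a sequence realising $c(\bs{L};\bs{\mu},\bs{\nu})$ we have $|\bs{y}|/|\bs{x}|\to\infty$, so the times of equality tend to $+\infty$. This gives ``$\geq$''. The remaining assertions follow from Mahler's criterion and the fact that every element of $A$ has the form $a_{t}b$.
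\end{proof}

Passing to the dual lattice and interchanging the two blocks of coordinates defines a homeomorphism of $X$. It maps $A$-orbits to $A$-orbits, and it maps $a_{t}\Lambda_{\bs{L}}$ to $a_{t}\Lambda_{-\bs{L}^{T}}$, where the second flow is the one for $N\times M$ matrices. Consequently, Proposition \ref{prop:real} also holds for $(M,N)=(1,d)$.

The next lemma is the isolation theorem of \cite{CSD} and \cite{LW}. We include the short proof.

\begin{lem}
\label{lem:isol}
A compact $A$-orbit $Y$ is open in any compact $A$-invariant set $K'$ containing it.
\end{lem}

\begin{proof}
Otherwise $g_{k}\Lambda\in K'$ for some $\Lambda\in Y$ and $g_{k}\to 1$ with $g_{k}\notin A$. Lemma \ref{lem:three} $ii)$ and the compactness of $Y$ give $\Lambda'\in Y$, $i\neq j$ and $s=\pm1$ with $(1+se_{ij})\Lambda'\in K'$. The stabiliser $\Delta$ of $\Lambda'$ in $A$ is free abelian of rank $n-1\geq 2$. By Lemma \ref{lem:three} $iii)$, the character $\chi(b):=b_{ii}/b_{jj}$ is injective on $\Delta$, so $\chi(\Delta)$ is dense in $(0,\infty)$. But $(1+s\chi(b)e_{ij})\Lambda'\in K'$ for all $b\in\Delta$, contrary to Lemma \ref{lem:three} $i)$.
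\end{proof}

We now show that $\mf{m}(\bs{L})\leq\kappa_{n}$. We may assume that $\mf{m}(\bs{L})>0$. The limit set $\Omega$ in Lemma \ref{lem:dani} is then non-empty, compact and connected, and it lies in $K':=\{\Nm\geq\mf{m}(\bs{L})\}$. It suffices to show that $\Omega$ contains no algebraic lattice. If it met a compact orbit $Y$, then $\Omega\subset Y$ by Lemma \ref{lem:isol}, so that $\dist(a_{t}\Lambda_{\bs{L}},Y)\to 0$. By duality, it is enough to rule this out for $(M,N)=(d,1)$.

Every lattice near $Y$ is uniquely of the form $\exp(\xi)\Lambda$, where $\Lambda\in Y$ and $\xi$ is a small matrix with zero diagonal. For $t\geq t_{0}$, write $a_{t}\Lambda_{\bs{L}}=\exp(\xi_{t})\Lambda_{t}$ in this way. By uniqueness and continuity, $\xi_{t}=a_{t-t_{0}}\xi_{t_{0}}a_{t_{0}-t}$. Since $\xi_{t}\to 0$, the matrix $\xi_{t_{0}}$ is supported in the last row. Hence $v(\bs{y})\Lambda_{\bs{L}}\in Y$ for some $\bs{y}$. This lattice contains the vector $(1,0,\dotsc,0,y_{1})$, whose second coordinate vanishes because $d\geq 2$. This is impossible, since $\Nm>0$ on $Y$.

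If $\kappa_{n}=0$, the theorem is proved. Suppose that $\kappa_{n}>0$. By Lemma \ref{lem:isol}, the non-algebraic lattices with $\Nm\geq c$ form a compact $A$-invariant set for each $c>0$. These sets are nested, and they are non-empty for $c<\kappa_{n}$. Their intersection over $c<\kappa_{n}$ therefore contains a minimal set $K$. This set contains no algebraic lattice, and $\Nm=\kappa_{n}$ on it. By Proposition \ref{prop:real} and Lemma \ref{lem:dani}, we have $\mf{m}(\bs{L})=\kappa_{n}$ for a dense set of columns and for a dense set of rows.

\section{Proof of Theorem \ref{thm:main}}

Statement $i)$ says that $\kappa_{n}=0$. In view of Theorem \ref{thm:quant}, it suffices to prove that each of the conditions in $ii)$, $iii)$ and $iv)$ holds for a given column or row precisely when $\mf{m}$ vanishes there.

For a column $\bs{\alpha}$, let $E\subset[0,\infty)^{d}$ be the set of limit points of $(q^{1/d}\|q\alpha_{i}\|)_{i}$ as $q\to\infty$. For a row $L$, let $E$ be the set of limit points of $(\|L\bs{q}\|^{1/d}\max\{1,|q_{j}|\})_{j}$ as $|\bs{q}|\to\infty$. In either case, the constant $c$ attached to a shape $\bs{\nu}\in\mb{R}^{d}$ equals $\inf_{\bs{x}\in E}(\max_{i}\nu_{i}x_{i})^{d}$. Taking the infimum over $\bs{\nu}$ gives
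$$\mf{m}=\inf_{\bs{x}\in E}x_{1}\dotsm x_{d}.$$
The conditions in $ii)$ and $iii)$ say exactly that this infimum is zero.

We turn to $iv)$, where $(M,N)=(1,d)$. Let $R(\bs{\nu})$ denote the upper limit in that statement, and put $F(Q):=S_{L}(Q/\nu_{1},\dotsc,Q/\nu_{d})$.

Suppose first that $\mf{m}(L)=0$, and let $\eta>0$. For some shape $\bs{\nu}$ there are infinitely many $\bs{q}$ with $\|L\bs{q}\|<\eta Q^{-d}$, where $Q:=\max_{j}\nu_{j}|q_{j}|$. At each such $Q$, the function $F$ jumps by more than $Q^{d}/\eta$. The main term is continuous, so $R(\bs{\nu})\geq 1/(2\eta)$. Hence $\sup_{\bs{\nu}}R(\bs{\nu})=\infty$.

Now suppose that $\mf{m}(L)>0$, and define $\delta$ by $\delta^{n}=\mf{m}(L)/2$. Fix a shape $\bs{\nu}$ and let $b:=\diag(1,\bs{\nu})$. For $0<\varepsilon<1/2$, let $\mc{N}(\varepsilon)$ be the number of $\bs{q}\neq\bs{0}$ with $|q_{j}|\leq Q/\nu_{j}$ for all $j$ and $\|L\bs{q}\|\leq\varepsilon$. This is the number of non-zero points of $a_{t}b\Lambda_{L}$ in the cube $[-\rho,\rho]^{n}$, where
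$$\rho:=(\varepsilon Q^{d})^{1/n},\qquad e^{t}:=(Q/\varepsilon)^{d/n}\geq Q^{d/n}.$$
Let $Q$ be large in terms of $L$ and $\bs{\nu}$. By (\ref{eq:dani}), all these lattices have $\lambda_{1}\geq\delta$, so they have fundamental domains of diameter $O_{d,\delta}(1)$. Hence $\mc{N}(\varepsilon)=0$ for $\varepsilon<\varepsilon_{0}:=\delta^{n}Q^{-d}$, and
$$\mc{N}(\varepsilon)=2^{n}\varepsilon Q^{d}+O_{d,\delta}\left((\varepsilon Q^{d})^{1-1/n}\right)\qquad(\varepsilon_{0}\leq\varepsilon<1/2).$$
For $0<x\leq 1/2$ we have $1/x=2+\int_{x}^{1/2}\varepsilon^{-2}\,\mathrm{d}\varepsilon$. Once $Q\geq\max_{j}\nu_{j}$, the box contains at most $3^{d}Q^{d}$ integer points. It follows that
$$F(Q)=\int_{\varepsilon_{0}}^{1/2}\frac{\mc{N}(\varepsilon)}{\varepsilon^{2}}\,\mathrm{d}\varepsilon+O_{d}(Q^{d})=2^{d+1}d\,Q^{d}\log Q+O_{d,\delta}(Q^{d}).$$
The implied constant does not depend on $\bs{\nu}$. Thus $\sup_{\bs{\nu}}R(\bs{\nu})<\infty$, and Theorem \ref{thm:main} is proved.

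\end{document}
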